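# Short proofs for the local and union linear layouts of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner, Merker, Ueckerdt and Valtr proved that the local and union queue numbers of $K_n$ are $(1-1/\sqrt2)n\pm O(1)$, that its local page number is $n/3\pm O(1)$, and that its union page number is at most $4n/9+O(1)$. We give short, self-contained proofs of all these statements, with one construction for queues and one for pages. The construction for pages shows that the union page number is $n/3+O(1)$. This answers their question up to an additive constant.

## 1. Introduction

Fix an ordering of the vertices of a graph. For vertices $a<b<c<d$, the edges $ad$ and $bc$ *nest*, and the edges $ac$ and $bd$ *cross*. A *queue* is a set of edges no two of which nest. A *union queue* is a union of pairwise vertex-disjoint queues. A vertex *lies in* an edge set if it is an end of one of its edges.

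The *local queue number* $\mathrm{qn}_\ell$ is the least $k$ such that, for some ordering, the edges can be partitioned into queues with every vertex lying in at most $k$ of them. The *union queue number* $\mathrm{qn}_u$ is the least $k$ such that, for some ordering, the edges can be partitioned into $k$ union queues. Replacing "nest" by "cross" defines *pages*, *union pages*, $\mathrm{pn}_\ell$ and $\mathrm{pn}_u$. These notions go back to Merker and Ueckerdt [5, 6].

Clearly $\mathrm{qn}_\ell\le\mathrm{qn}_u$ and $\mathrm{pn}_\ell\le\mathrm{pn}_u$. For $K_n$ all orderings are equivalent, and all four parameters are nondecreasing in $n$. Throughout,
$$\alpha=1-1/\sqrt2\approx0.2929 .$$

### Previous results

The main theorems of Felsner, Merker, Ueckerdt and Valtr [3] state that
$$\mathrm{qn}_\ell(K_n),\ \mathrm{qn}_u(K_n)=\alpha n\pm O(1),\qquad \frac n3\pm O(1)=\mathrm{pn}_\ell(K_n)\le \mathrm{pn}_u(K_n)\le\frac{4n}9+O(1).$$
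They ask for the value of $\mathrm{pn}_u(K_n)$. I know of no later proof or improvement.

The hardest part of [3] is the bound $\mathrm{qn}_u(K_n)\le\lceil\alpha n\rceil+42$. Its proof uses seven families of stars and their mirror images, a row-by-row count for each family, a greedy colouring of an interval graph, Nash-Williams' theorem, and a separate treatment of $n<294$. Three further constructions give the upper bounds on the other three parameters.

### Results

**Theorem 1.** For all $n\ge2$,
$$\alpha n-0.21<\mathrm{qn}_\ell(K_n)\le \mathrm{qn}_u(K_n)\le\lceil\alpha n\rceil+10 .$$

**Theorem 2.** There is a constant $C$ such that, for all $n\ge2$,
$$\lceil n/3\rceil\le \mathrm{pn}_\ell(K_n)\le \mathrm{pn}_u(K_n)\le n/3+C .$$

These imply both main theorems of [3]. They are proved in full in Sections 2 and 3. Section 4 is optional and recovers the explicit additive constants in the remaining upper bounds of [3].

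### What is new and what is borrowed

* **Queues.** The counting argument for the lower bound is from [3]. So are the triangular model and the shape of the recursion, which [3] uses only for the *local* queue number. The new point is that this recursion has an explicit colouring with at most three offending edges charged to each vertex. The whole union construction of [3] then becomes unnecessary.
* **Pages, lower bound.** We use the same two facts about convex polygons as [3]. A single weight function replaces their three edge types, Cauchy–Schwarz step and quadratic inequality.
* **Pages, upper bound.** The idea of rotating triangulated polygons is from [3]. We replace their two parametrised families by one hexagon in $K_{21}$, which we copy along a block design. The design is built by standard methods [2, 4, 7], and the short proof is included.

## 2. Queues

The vertices of $K_n$ are $1<2<\dots<n$.

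### 2.1 The lower bound

Let $k=\mathrm{qn}_\ell(K_n)\le n-1$ and take an optimal partition into queues. Within its queue, each edge $ij$ with $i<j$ is the shortest edge with left end $i$ or the longest edge with right end $j$. Otherwise the queue would contain edges $i'j$ and $ij'$ with $i'<i<j'<j$, and these nest.

Vertex $i$ is the left end of at most $\min(k,n-i)$ edges of the first kind. Vertex $j$ is the right end of at most $\min(k,j-1)$ edges of the second kind. Hence
$$\binom n2\le2\sum_{d=0}^{n-1}\min(k,d)=2\binom n2-2\binom{n-k}2 .$$
For $n\ge2$ this gives
$$2\left(n-k-\tfrac12\right)^2\le n^2-n+\tfrac12\le\left(n-\tfrac5{12}\right)^2 .$$
Taking square roots, $k\ge\alpha n-\frac12+\frac5{12\sqrt2}>\alpha n-0.21$. ∎

### 2.2 The upper bound

Identify the edge $ij$, where $i<j$, with the point $(x,y)=(i,\,n+1-j)$. The edge set becomes
$$\Delta_n=\{(x,y)\in\mathbb Z^2: x,y\ge1,\ x+y\le n\}.$$
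Two edges nest exactly when one point is larger than the other in both coordinates. Increasing both coordinates strictly increases $x$, $y$ and $\lceil(x+y+a)/2\rceil$, for any fixed integer $a$. Therefore:

> $(*)$ Every level set of a minimum or maximum of such functions, each shifted by a constant, is a queue.

The *depth* of a vertex $v$ is $\min(v,n+1-v)$. For an edge $(x,y)$ we write $z=\max(x,y)$.

The plan is as follows. On short edges, colour $c$ will touch only vertices of depth at least $c$. On long edges, it will touch only vertices of depth less than $c$, with at most two exceptional vertices.

**Proposition 3.** Let $n\ge0$ and $k\ge\alpha n$ be integers. Then $\Delta_n$ can be partitioned into queues, and the queues coloured with $1,\dots,k+1$, so that:

**(a)** every edge $(x,y)$ has colour at most $n-z$;

**(b)** each vertex can discard at most three of its edges so that, afterwards, queues of the same colour are pairwise vertex-disjoint.

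*Proof.* We use induction on $n$. Put $m=n-2k$. Since $\alpha>1/4$, we have $m\le n/2\le2k$. Call an edge *short* if $x+y>m$, and *long* otherwise.

**Short edges.** Give a short edge the colour
$$\min\left(x,\ y,\ \left\lceil\frac{x+y-m}2\right\rceil\right)\in[1,k]. \tag{1}$$
By $(*)$, the short edges of colour $c$ form a queue $Q_c$. Its edges satisfy $x,y\ge c$, so all its vertices have depth at least $c$.

Property (a) holds for short edges because $\min(x,y)\le n-z$. For long edges it is automatic, because $n-z>n-m=2k$.

**Long edges.** A long edge $(x,y)$ joins a vertex of depth $x$ in the left half to a vertex of depth $y$ in the right half. So if it receives a colour $c>z$, it shares no vertex with $Q_c$. (We set $Q_{k+1}=\emptyset$.)

If $m\le k+1$, give each long edge the colour $z+1\le k+1$. The long edges of each colour form a queue by $(*)$, and (b) holds without discarding anything.

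Now let $m\ge k+2$, and put
$$n'=2k+2-m,\qquad k'=n'-(m-k)-1 .$$
Then $2\le n'\le k<m\le n$. Substituting $m=n-2k$ and using $\alpha(7-4\alpha)=2-\alpha$, we get
$$k'-\alpha n'=(7-4\alpha)(k-\alpha n)+1-2\alpha>0 .$$
So the proposition holds for $(n',k')$. Let $\chi:\Delta_{n'}\to[1,k'+1]$ be the resulting edge colouring. Colour the long edges as follows.

| Type | Long edges with | Colour | Range of colours |
|---|---|---|---|
| S | $z>k$ | $m+1-z$ | $[2,\ m-k]$ |
| R | $x+y\le n'$ | $n'+1-\chi(x,y)$ | $[m-k+1,\ n']$ |
| M | $z\le k$ and $x+y>n'$ | $\max\big(z+1,\ \lceil (x+y+n')/2\rceil\big)$ | $[n'+1,\ k+1]$ |

Since $n'\le k$, every long edge has exactly one type. The three ranges are disjoint, so we can examine the types separately.

*Type M.* The edges of colour $c$ form one queue by $(*)$. They satisfy $c>z$, so this queue is vertex-disjoint from $Q_c$.

*Type R.* Keep the queues of $\Delta_{n'}$. They are still queues, since the criterion for nesting does not depend on $n$. By (a) for $\chi$, an edge of new colour $c$ satisfies $c>z$, so it shares no vertex with $Q_c$.

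Discard the same edges as in $K_{n'}$, each at the same end (left or right). Two long edges share a vertex only if they have the same $x$ or the same $y$, and then they also share a vertex in $K_{n'}$. So queues of the same colour become vertex-disjoint. Each vertex discards at most three edges in this step, and only vertices of depth less than $k$ discard any.

*Type S.* The edges of colour $c$ form two stars, one with $x=m+1-c$ and one with $y=m+1-c$. Their centres have depth greater than $k$, and their leaves have depth less than $c\le k$. So they are two vertex-disjoint queues, and they meet $Q_c$ only at their centres. Let each centre discard its edges in $Q_c$.

By symmetry, it suffices to count these edges at the centre $v=m+1-c$.

* If $v$ is the left end, then $x=m+1-c>c$. The last term of (1) is $\lceil(y+1-c)/2\rceil\le y$, so it must equal $c$. This leaves two values of $y$.
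* If $v$ is the right end, then $y=2k+c\ge m+c$. For $x>c$ all three terms of (1) exceed $c$, so $x=c$.

Thus a centre discards at most three edges. No vertex is the centre of two of these stars. A centre has depth greater than $k$, so it discarded no edge of type R. This proves (b). ∎

For example, $n=27$ and $k=8$ give $m=11$, $n'=7$ and $k'=3$. The long edges are coloured as follows, with $(1,1)$ at the bottom left.

```
2
3 3
9 9 9
8 8 9 9
7 8 8 9 9                 S: colours 2, 3
7 6 8 8 9 9               R: colours 5, 6, 7
7 6 5 8 8 9 9             M: colours 8, 9
7 6 5 5 8 8 9 9
7 6 6 6 6 8 8 9 3
7 7 7 7 7 7 8 9 3 2
```

**Proof of the upper bound in Theorem 1.** Apply Proposition 3 with $k=\lceil\alpha n\rceil$. The edges that are not discarded form $k+1$ union queues.

Orient each discarded edge away from a vertex that discards it, and split these edges into three graphs of maximum out-degree at most one. In such a graph every component has at most one cycle, so the vertices can be properly 3-coloured. The edges whose heads have a given colour form a star forest, and a star forest is a union queue. Hence nine more union queues suffice. ∎

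## 3. Pages

Place the vertices $0,\dots,n-1$ in order on a circle, so that a page is a set of noncrossing chords. The *length* $\ell(e)$ of an edge is the shorter cyclic distance between its ends.

### 3.1 The lower bound

Give each edge $e$ the weight $\min(1,\,3\ell(e)/n)$.

*A page with $s$ vertices has weight at most $s$.* This is clear for $s=2$. For $s\ge3$, the vertices span a convex $s$-gon. Its sides have total length at most $n$, and hence total weight at most $3$. The page contains at most $s-3$ of its diagonals, each of weight at most $1$.

So if every vertex lies in at most $k$ pages, the total weight of $K_n$ is at most $kn$. By symmetry, the edges at one vertex then have total weight at most $2k$. With $q=\lfloor n/3\rfloor$, this says
$$2k\ \ge\ n-1-2\sum_{j=1}^q\Big(1-\frac{3j}n\Big)\ =\ 2q+\frac{(n-3q)(n-q-1)}n .$$
For $n\ge2$ we get $k\ge q$, with strict inequality unless $n=3q$. Thus $k\ge\lceil n/3\rceil$. ∎

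### 3.2 The upper bound

**Lemma 4.** The edges of $K_{21}$ whose ends differ modulo $7$ can be partitioned into seven union pages $U_0,\dots,U_6$, where $U_r$ avoids the vertices congruent to $r$ modulo $7$.

*Proof.* Let $H$ be the page consisting of the hexagon
$$0,\ 2,\ 8,\ 11,\ 12,\ 17$$
and its three diagonals at $0$. The sides have lengths $2,6,3,1,5,4$, and the diagonals have lengths $8,10,9$. Every length except $7$ occurs exactly once, so the 21 rotations of $H$ partition the edges in question.

Modulo $7$, the vertices of $H$ are $0,2,1,4,5,3$. Hence $H$, $H+7$ and $H+14$ are vertex-disjoint and avoid the residue $6$. Let $U_r$ be their union, rotated by $r+1$. ∎

A *design* on $N$ points is a partition of the vertices of $K_N$ into sets called *groups*, together with a partition of the edges between different groups into cliques called *blocks*.

We also use the classical fact [1] that $K_s$ splits into $\lceil s/2\rceil$ pages. To see this, put the edge $ij$ on page $\lfloor((i+j)\bmod s)/2\rfloor$. The endpoint sums of two crossing edges differ by at least $2$ and at most $s-2$, so they get different pages.

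**Lemma 5.** If there is a design on $N$ points with blocks of size $7$ and groups of size at most $h$, then $\mathrm{pn}_u(K_{3N})\le N+\lceil h/2\rceil$.

*Proof.* Let the points be $0,\dots,N-1$. Say that the vertices $b$, $b+N$ and $b+2N$ of $K_{3N}$ lie *over* the point $b$.

Number the 21 vertices over a block $B$ in increasing order. Two of them lie over the same point exactly when their numbers agree modulo $7$. By Lemma 4, the edges joining vertices over distinct points of $B$ split into union pages $U(B,b)$, one for each $b\in B$, where $U(B,b)$ avoids the vertices over $b$.

Two blocks through $b$ share no other point. Therefore
$$U(b)=\bigcup_{B\ni b}U(B,b)$$
is a union page. It avoids all vertices over the group of $b$, since a block meets a group in at most one point.

The edges outside these $N$ union pages form vertex-disjoint cliques, one $K_{3s}$ over each group of size $s$. Split this clique into $s+\lceil s/2\rceil$ pages, and add one page to $U(b)$ for each of the $s$ points $b$ of the group. The remaining pages of all groups fit into $\lceil h/2\rceil$ further union pages. ∎

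**Lemma 6.** There is a constant $h$ such that, for every positive multiple $N$ of $432$, there is a design on $N$ points with blocks of size $7$ and groups of size at most $h$.

*Proof.* Let $K(r,w)$ be the complete $r$-partite graph with parts of size $w$. We use MacNeish's construction [4]:

> $(\dagger)$ If $w$ is a product of prime powers that are all at least $r$, then $K(r,w)$ decomposes into copies of $K_r$.

Indeed, let $R$ be the product of the corresponding finite fields, and choose $a_1,\dots,a_r\in R$ that are pairwise distinct in every coordinate. The differences $a_i-a_j$ with $i\ne j$ are invertible. So the cliques $\{(i,a_is+t):1\le i\le r\}$, for $s,t\in R$, cover each edge exactly once.

*Step 1: for every $M$ there is a design on $M$ points with block sizes in $\{7,8\}$ and groups of size less than $M_0=56\cdot210$.*

If $M<M_0$, use a single group. Otherwise the interval $[M/8,M/7]$ contains an integer $w\equiv1\pmod{210}$. All prime factors of $w$ exceed $8$, so $K(8,w)$ decomposes into copies of $K_8$ by $(\dagger)$. Delete $8w-M\le w$ vertices from one part, and apply induction inside each part.

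*Step 2: both $K(7,432)$ and $K(8,432)$ decompose into copies of $K_7$.*

For the first, apply $(\dagger)$ with $432=16\cdot27$. For the second, delete the origin from the plane $\mathbb F_7^2$. The eight lines through the origin become the parts of a $K(8,6)$, and the other lines decompose it into copies of $K_7$. Replace each vertex by $72$ copies. This decomposes $K(8,432)$ into copies of $K(7,72)$, to which $(\dagger)$ applies with $72=8\cdot9$.

Finally, take the design of Step 1 with $M=N/432$, replace each point by $432$ copies, and apply Step 2 to each enlarged block. The enlarged groups have size at most $h=432M_0$. ∎

**Proof of the upper bound in Theorem 2.** Let $N$ be the least multiple of $432$ with $3N\ge n$. By Lemmas 5 and 6,
$$\mathrm{pn}_u(K_n)\le \mathrm{pn}_u(K_{3N})\le n/3+432+\lceil h/2\rceil. \qquad ∎$$

**Remark.** If all groups are single points, the triangle over $b$ is one page and can be added to $U(b)$. Then $\mathrm{pn}_\ell(K_{3N})=\mathrm{pn}_u(K_{3N})=N$ exactly. For example, the lines of $\mathbb F_7^d$ give this for every $N=7^d$.

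## 4. Explicit additive constants

Theorems 1 and 2 are now proved, but our constant $C$ is large. The lemmas of [3] also give the explicit bounds
$$\mathrm{qn}_\ell(K_n)\le\lceil\alpha n\rceil+1,\qquad \mathrm{pn}_\ell(K_n)\le n/3+4,\qquad \mathrm{pn}_u(K_n)\le4n/9+18 .$$
For completeness we recover all three. The first two arguments are close to those of [3].

**Local queue number.** We show by induction that in Proposition 3, before any edge is discarded, each vertex lies in at most $k+1$ queues. This is clear when $m\le k+1$. Otherwise consider a vertex of depth $\delta$.

If $\delta>k$, the vertex lies in at most $k$ queues $Q_c$ and at most one star. If $\delta\le k$, it lies in at most one queue of each colour outside $I=[m-k+1,n']$. It remains to see that it lies in at most $|I|=k'+1$ queues with colours in $I$.

* If $\delta\le m-k$, it lies in no $Q_c$ with $c\in I$, and induction applies.
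* If $\delta>m-k$, put $d=\min(\delta,n')$. The vertex lies in at most $d-(m-k)$ queues $Q_c$ with $c\in I$, and it has $n'-d$ edges of type R. These numbers sum to $k'+1$.

**Local page number.** Let $n=18T+3$. For $t=1,\dots,T$, take the hexagon
$$0,\quad 2t,\quad 6T+1+t,\quad 10T+2-t,\quad 10T+1+t,\quad 14T+1+2t$$
with its three diagonals at $0$. For $T=1$ this is the page $H$ of Lemma 4. As $t$ varies, the side lengths
$$2t,\quad 6T+1-t,\quad 4T+1-2t,\quad 2t-1,\quad 4T+t,\quad 4T+2-2t$$
cover $[1,6T]$ exactly once. The diagonal lengths $6T+1+t$, $8T+1+t$ and $8T+2-t$ cover $[6T+2,9T+1]$ exactly once. The edges of the remaining length $6T+1=n/3$ form disjoint triangles. Taking these triangles and all rotations of the hexagons as pages, each vertex lies in $6T+1=n/3$ pages.

Now let $n=18T+3+i$ with $0\le i<18$. If $i\le6$, add $i$ stars. If $i>6$, use the layout for $T+1$. In both cases $\mathrm{pn}_\ell(K_n)\le n/3+4$. The cases $n\le2$ are trivial.

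**Union page number.** Choose $w$ coprime to $30$ with $n/21\le w<n/21+6$. By $(\dagger)$, there is a design with seven groups of size $w$ and blocks of size $7$. Lemma 5 gives
$$\mathrm{pn}_u(K_n)\le7w+\lceil w/2\rceil<5n/14+45.5 .$$
This is at most $4n/9+18$ for $n\ge315$. For smaller $n$ we have $\mathrm{pn}_u(K_n)\le\lceil n/2\rceil\le4n/9+18$.
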